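\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Pex}{\PP_{\mathsf{ex}}}
\newcommand{\Preg}{\PP_{\mathsf{reg}}}
\newcommand{\Cex}{\C_{\mathsf{ex/reg}}}

\begin{document}
\title{Star-regularity and exact completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all star-regular categories having a given projective cover $\PP$. If there are any, there is a largest one, which we construct, and the others are precisely the regular categories lying between it and the regular completion of $\PP$. This extends a theorem of M.~Gran and Z.~Janelidze from regular completions to arbitrary projective covers, and leads to a characterisation of star-regular exact completions. In the pointed context we prove that the exact completion of a locally finitely presentable category is normal if and only if the category is additive. We also show that every non-trivial consequence of normality which is reflected by full regular embeddings can hold in a regular completion and fail in the corresponding exact completion. \\

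\noindent Math. Subj. Class. 2020: 18E08, 18E13, 18A35, 18C35, 18G05, 08B05.
\end{abstract}
\maketitle

\section{Introduction}

A pointed regular category is \emph{normal} \cite{ZJan10} when all its regular epimorphisms are cokernels; for varieties this is $0$-regularity \cite{Fic68}. \emph{Star-regular categories} \cite{GJU12} are obtained by allowing an arbitrary ideal of morphisms to play the role of the zero morphisms.

M.~Gran and Z.~Janelidze \cite{GJ14}, building on \cite{GN13}, characterised star-regularity by a condition $(\ast\pi_0)$ on reflexive graphs. Their Theorem~3.3 says that this condition passes from a star-regular category $\C$ to any projective cover $\PP$, and passes back provided that $\C$ is the regular completion $\Preg$ of $\PP$. They gave an example in which $\Preg$ is normal while the exact completion $\Pex$ is not, and asked for a better understanding of this phenomenon and for other properties which exhibit it. It does not occur for Mal'tsev \cite{RV01}, protomodular \cite{Gra02,GL}, unital and subtractive \cite{GR12} or Goursat categories \cite{RT}, nor for $2$-star-permutable categories with saturating regular epimorphisms \cite{Ara}. As far as we know, star-regularity of the other categories covered by $\PP$, and of $\Pex$ in particular, has not been characterised.

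In this paper we remove the hypothesis on $\C$. We describe a subcategory $\PP_\ast$ of $\Pex$, in terms of $\PP$ and its ideal alone, such that $\C$ is star-regular if and only if $\C\subseteq\PP_\ast$ (Theorem~\ref{ThMain}). We then characterise star-regular exact completions (Theorem~\ref{ThExact} and Corollary~\ref{CorExact}), and show that $(\ast\pi_0)$ leaves the exact completion essentially arbitrary (Theorem~\ref{ThGlue}). The last section deals with pointed categories. Its main result, Theorem~\ref{ThAdd}, shows that the discrepancy found in \cite{GJ14} is the rule: if $\PP$ is locally finitely presentable, then $\Pex$ is normal only when $\PP$ is additive. We conclude by exhibiting a large class of properties which behave as normality does (Corollary~\ref{CorProp}).

\section{Star-separated objects}

We use the terminology of \cite{GJ14}. A \emph{multi-pointed category} $(\C,\N)$ is a category with a class $\N$ of morphisms, called \emph{null}, which is an \emph{ideal}: a composite is null as soon as one of its factors is. A \emph{(weak) kernel} of $f$ is a morphism $k$ which is (weakly) universal among those with $fk$ null. Subcategories will be full and will carry the restricted ideal. Regular categories have all finite limits, and a functor is \emph{regular} if it preserves finite limits and regular epimorphisms.

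A \emph{graph} $G$ on $G_0$ is a pair $d,c:G_1\to G_0$. It is \emph{reflexive} if $de=ce=1$ for some $e$. For $x,y:X\to G_0$ we write $x\,G\,y$ when $x=dt$ and $y=ct$ for some $t:X\to G_1$. For another graph $H$ on $G_0$ we write $G\leqslant H$ when $d\,H\,c$. A \emph{weak star} of $G$ is a graph $G^\ast=(dk,ck)$, where $k$ is a weak kernel of $d$. The condition introduced in \cite{GJ14} is:
\begin{itemize}
\item[$(\ast\pi_0)$] for every $g:G_0\to Z$, if $gdk=gck$ then $gd=gc$.
\end{itemize}
Neither this condition nor the similar ones below depend on the choice of $k$.

For the rest of this section, $(\C,\N)$ is a regular multi-pointed category with kernels. We write $\Eq(f)$ for the kernel pair of $f$, and $|G|$ for the image of $(d,c):G_1\to G_0\times G_0$. The \emph{star} $R^\ast$ of a relation $R$ is formed with an actual kernel, so that $x\,R^\ast\,y$ if and only if $x\,R\,y$ and $x$ is null. The category $\C$ is \emph{star-regular} if each regular epimorphism $f$ is a coequalizer of $\Eq(f)^\ast$.

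\begin{definition}
An object $Z$ of $\C$ is \emph{star-separated} if
$$R^\ast\leqslant\Eq(g)\quad\Rightarrow\quad R\leqslant\Eq(g)$$
for every morphism $g:X\to Z$ and every reflexive relation $R$ on $X$. These objects form a subcategory $\Sep(\C)$.
\end{definition}

By \cite[Theorem~2.2 and Corollary~2.3]{GJ14}, $\C$ is star-regular if and only if all its reflexive relations satisfy $(\ast\pi_0)$. In other words,
\begin{equation}\label{EqGJ}
\C\text{ is star-regular}\quad\Leftrightarrow\quad\Sep(\C)=\C.
\end{equation}
The advantage of treating objects one at a time is that star-separatedness can be tested on a covering subcategory, in the following sense.

\begin{definition}
A \emph{reflexive cover} of $\C$ is a subcategory $\PP$, having weak kernels, such that every object of $\C$ is a regular quotient of an object of $\PP$, and every reflexive relation on an object of $\PP$ is $|G|$ for some reflexive graph $G$ in $\PP$.

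A graph $S$ on an object $Y$ of $\PP$ is \emph{star-closed} (relative to $\PP$) if
$$(fdk)\,S\,(fck)\quad\Rightarrow\quad (fd)\,S\,(fc)$$
for every reflexive graph $G=(d,c)$ in $\PP$, with weak star $(dk,ck)$ in $\PP$, and every $f:G_0\to Y$.
\end{definition}

\begin{lemma}\label{LemTest}
Let $\PP$ be a reflexive cover of $\C$.
\begin{enumerate}
\item If $G$ is a graph in $\PP$ with weak star $G^\ast$ in $\PP$, then $|G^\ast|=|G|^\ast$.
\item If $q:Y\to Z$ is a regular epimorphism with $Y\in\PP$, then $Z$ is star-separated if and only if $\Eq(q)$ is star-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Clearly $|G^\ast|\leqslant|G|^\ast$. Pull back $G_1\to|G|$ along $|G|^\ast\to|G|$ and cover the pullback by an object $X$ of $\PP$. We get $x:X\to G_1$ such that $dx$ is null and $(dx,cx)$ has image $|G|^\ast$. As $x$ factors through the weak kernel of $d$, we have $|G|^\ast\leqslant|G^\ast|$.

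(b): Let $Z$ be star-separated, and let $G$, $k$, $f$ be as in the definition, with $qfdk=qfck$. By (a), $|G|^\ast\leqslant\Eq(qf)$. Hence $|G|\leqslant\Eq(qf)$, that is, $qfd=qfc$.

Conversely, let $\Eq(q)$ be star-closed. Suppose that $R^\ast\leqslant\Eq(g)$, where $g:X\to Z$ and $R$ is reflexive. Covering the pullback of $q$ and $g$, we find a regular epimorphism $p:P\to X$ with $P\in\PP$, and $f:P\to Y$ with $qf=gp$. The inverse image $p^{-1}(R)$ is $|G|$ for a reflexive graph $G=(d,c)$ in $\PP$. Let $k$ be a weak kernel of $d$ in $\PP$. Then $(pdk)\,R^\ast\,(pck)$, so $qfdk=qfck$. It follows that $qfd=qfc$, i.e.~$gpd=gpc$. Since $p\times p$ is a regular epimorphism, the image of $(pd,pc)$ is $R$, and so $R\leqslant\Eq(g)$.
\end{proof}

Call a subcategory of $\C$ \emph{hereditary} if it is closed under subobjects and finite products. Such a subcategory is regular, with finite limits, images and kernels computed as in $\C$.

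\begin{theorem}\label{ThSep}
Let $\PP$ be a reflexive cover of $\C$.
\begin{enumerate}
\item The domain of a jointly monomorphic family of morphisms into star-separated objects is star-separated. The subcategory $\Sep(\C)$ is hereditary and star-regular.
\item Every reflexive graph in $\PP$ satisfies $(\ast\pi_0)$ in $\PP$ if and only if $\PP\subseteq\Sep(\C)$.
\item $\C$ is star-regular if and only if $\Eq(q)$ is star-closed for every regular epimorphism $q$ with domain in $\PP$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a): Let $(m_i:Z\to Z_i)$ be such a family and let $R^\ast\leqslant\Eq(g)$, with $R$ reflexive and $g:X\to Z$. Then $R^\ast\leqslant\Eq(m_ig)$, so $R\leqslant\Eq(m_ig)$ for all $i$, and therefore $R\leqslant\Eq(g)$. Thus $\Sep(\C)$ is hereditary. Its reflexive relations and their stars are computed as in $\C$, so it is star-regular by \eqref{EqGJ}.

(b): The condition on $\PP$ says that $\Eq(1_Y)$ is star-closed for each $Y\in\PP$. Apply Lemma~\ref{LemTest}(b).

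(c): Combine Lemma~\ref{LemTest}(b) with \eqref{EqGJ}.
\end{proof}

\section{Projective covers and completions}

A \emph{projective cover} of a regular category $\C$ is a subcategory $\PP$ of regular projective objects such that every object of $\C$ is a regular quotient of one of them. If $\C$ has kernels, then $\PP$ is a reflexive cover: weak kernels are obtained by covering kernels, and a graph obtained by covering a reflexive relation on an object of $\PP$ is reflexive, by projectivity. We shall use the following known facts.
\begin{itemize}
\item A projective cover has weak finite limits. Conversely, a category $\PP$ with weak finite limits is a projective cover of an exact category $\Pex$, which is determined by this property up to equivalence. The least hereditary subcategory of $\Pex$ containing $\PP$ is $\Preg$ \cite{CV98}.
\item Every regular category $\C$ is a hereditary subcategory of an exact category $\Cex$ whose objects are all regular quotients of objects of $\C$ (see \cite[Section~2]{GL}).
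\item An ideal with weak kernels in $\PP$ is the restriction of an ideal with kernels in $\Pex$ \cite[Lemma~3.2]{GJ14}. We equip $\Pex$ with such an ideal; by Theorem~\ref{ThMain} below, the choice does not affect star-regularity. If $\PP$ is pointed then so is $\Pex$, and we take the zero morphisms in both.
\end{itemize}

A projective cover $\PP$ of $\C$ is also a projective cover of $\Cex$. Indeed, given a regular epimorphism $A\to P$ in $\Cex$ with $P\in\PP$, cover $A$ by an object of $\C$; the composite is a regular epimorphism in $\C$, and so it splits. Hence $\Cex\simeq\Pex$. We may therefore identify \emph{the regular categories with projective cover $\PP$} with \emph{the hereditary subcategories of $\Pex$ containing $\PP$}.

A graph $S$ on $Y$ in $\PP$ is a \emph{pseudo-equivalence relation} (a \emph{pseudo-preorder}) if $x\,S\,y$ defines an equivalence relation (a preorder) on $\hom(X,Y)$ for each $X\in\PP$. By projectivity,
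\begin{equation}\label{EqLift}
x\,S\,y\quad\Leftrightarrow\quad x\,|S|\,y\qquad\text{for all }x,y:X\to Y\text{ in }\PP.
\end{equation}
So $S$ is a pseudo-equivalence relation (a pseudo-preorder) exactly when $|S|$ is an equivalence relation (a preorder) in $\Pex$. Every relation on $Y$ in $\Pex$ is the image of a graph in $\PP$. Thus every object of $\Pex$ is the quotient $Y/S$ of some $Y\in\PP$ by a pseudo-equivalence relation.

\begin{definition}
We denote by $\PP_\ast$ the subcategory of $\Pex$ consisting of the quotients $Y/S$ by star-closed pseudo-equivalence relations.
\end{definition}

\begin{theorem}\label{ThMain}
Let $(\PP,\N)$ be a multi-pointed category with weak finite limits and weak kernels.
\begin{enumerate}
\item Let $\C$ be any regular category with projective cover $\PP$, and let $\mathcal{M}$ be any ideal with kernels in $\C$ whose restriction to $\PP$ is $\N$. Then $(\C,\mathcal{M})$ is star-regular if and only if $\C\subseteq\PP_\ast$.
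\item Every reflexive graph in $\PP$ satisfies $(\ast\pi_0)$ if and only if $\PP\subseteq\PP_\ast$. In this case $\PP_\ast$ is the largest star-regular category with projective cover $(\PP,\N)$, and it contains every object of $\Pex$ whose morphisms into objects of $\PP$ are jointly monomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z=Y/S$ be any presentation of an object of $\C$. The quotient morphism lies in $\C$ and has kernel pair $|S|$. By Lemma~\ref{LemTest}(b) and \eqref{EqLift}, $Z$ is star-separated in $(\C,\mathcal{M})$ if and only if $S$ is star-closed. The latter condition involves only $(\PP,\N)$. Hence
$$\Sep(\C)=\C\cap\PP_\ast,$$
and (a) follows from \eqref{EqGJ}. In particular $\PP_\ast=\Sep(\Pex)$, so (b) follows from (a) and Theorem~\ref{ThSep}.
\end{proof}

Since each object of $\Preg$ embeds in a finite product of objects of $\PP$, this contains both parts of \cite[Theorem~3.3]{GJ14}. We now turn to the other extreme, where $\C$ is exact. The proof of (d)$\Rightarrow$(a) below adapts the argument of \cite{GN13} and \cite[Theorem~2.2]{GJ14}.

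\begin{theorem}\label{ThExact}
For an exact multi-pointed category $\E$ with kernels and with a reflexive cover $\PP$, the following conditions are equivalent:
\begin{enumerate}
\item $\E$ is star-regular.
\item $R^\ast\leqslant S$ implies $R\leqslant S$, for every reflexive relation $R$ and every equivalence relation $S$ on an object of $\PP$.
\item Two equivalence relations on an object of $\PP$ coincide if their stars do.
\item The implication in \textup{(b)} holds whenever $R$ is the kernel pair of a split epimorphism of $\PP$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) follows from \eqref{EqGJ}, since $S$ is a kernel pair, and (b)$\Rightarrow$(c) is clear. For (c)$\Rightarrow$(d), note that if $R^\ast\leqslant S$, then the equivalence relations $R\cap S$ and $R$ have the same star.

For (d)$\Rightarrow$(a) we use Theorem~\ref{ThSep}(c). Let $G=(d,c)$ be a reflexive graph in $\PP$, with common section $e$, and let $g$ be a morphism of $\E$ which coequalizes its weak star. It suffices to show that $gd=gc$. By Lemma~\ref{LemTest}(a), $|G|^\ast\leqslant\Eq(g)$. If $x\,\Eq(d)^\ast\,y$, then $dx=dy$ is null, so
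$$gcx=gdx=gdy=gcy.$$
Thus $\Eq(d)^\ast\leqslant\Eq(gc)$, and (d) gives $\Eq(d)\leqslant\Eq(gc)$. As $ded=d$, we obtain $gc=gced=gd$.
\end{proof}

\begin{corollary}\label{CorExact}
\begin{enumerate}
\item Let $(\PP,\N)$ have weak finite limits and weak kernels. Then $\Pex$ is star-regular if and only if
$$G^\ast\leqslant S\quad\Rightarrow\quad G\leqslant S$$
for every reflexive graph $G$ and every pseudo-equivalence relation $S$ on the same object of $\PP$. It suffices to take for $G$ the weak kernel pairs of split epimorphisms.
\item For a pointed regular category $\C$, the category $\Cex$ is normal if and only if all equivalence relations in $\C$, effective or not, are determined by their $0$-classes.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), translate conditions (b) and (d) of the theorem using \eqref{EqLift} and Lemma~\ref{LemTest}(a). For (b), apply condition (c) to the reflexive cover $\C$ of $\Cex$.
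\end{proof}

The condition $(\ast\pi_0)$ is the case of Corollary~\ref{CorExact}(a) in which $S$ is the diagonal. The next theorem shows how little this case says about $\Pex$. Its hypothesis holds for the exact completion of any small category, and for any many-sorted variety.

\begin{theorem}\label{ThGlue}
Let $(\E,\N)$ be an exact multi-pointed category with kernels and with a projective cover $\D$. Suppose that $\D$ contains a set $I$ of objects such that the functors $U_i=\hom(i,-)$, $i\in I$, are jointly faithful on $\E$. Then there is an exact multi-pointed category $(\E',\N')$ with kernels and with a projective cover $\PP$, such that:
\begin{enumerate}
\item every reflexive graph in $\PP$ satisfies $(\ast\pi_0)$;
\item $\E$ is a hereditary subcategory of $\E'$, and $\N'$ restricts to $\N$;
\item there is a conservative regular functor $\E'\to\E\times\mathbf{Ab}^I$.
\end{enumerate}
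If $\E$ is pointed and $\N$ consists of the zero morphisms, the same is true of $(\E',\N')$.
\end{theorem}

\begin{proof}
An object of $\E'$ is a triple $(X,A,\delta)$, where $(X,A)\in\E\times\mathbf{Ab}^I$ and $\delta$ is a family of maps
$$\delta_i:U_iX\times U_iX\to A_i\qquad\text{with}\qquad\delta_i(x,x)=0.$$
Morphisms are the morphisms of $\E\times\mathbf{Ab}^I$ which commute with these maps. Each $U_i$ preserves finite limits and regular epimorphisms, and hence quotients of equivalence relations. So the forgetful functor to $\E\times\mathbf{Ab}^I$ creates finite limits and such quotients. It follows that $\E'$ is exact, with componentwise regular epimorphisms, and that (c) holds.

Let $NX\to X$ be the kernel of $1_X$ in $\E$. A morphism into $X$ is null exactly when it factors through $NX$, and $N$ is a subfunctor of the identity. Let $N'(X,A,\delta)$ be the subobject of $(X,A,\delta)$ given by $NX$ and the subgroups generated by the sets $\delta_i(U_iNX\times U_iNX)$. Then $N'$ is again a subfunctor of the identity. The morphisms $T'\to T$ which factor through $N'T$ form an ideal $\N'$, whose kernels are obtained by pulling back the subobjects $N'T$. The embedding $X\mapsto(X,0,0)$ gives (b). If $N=0$ then $N'=0$, which gives the last assertion.

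For $Y\in\D$, let $F_iY$ be the free abelian group on the pairs $(x,y)$ of distinct elements of $U_iY$. Given a family $B$ of free abelian groups, put $L(Y,B)=(Y,FY\oplus B,\delta)$, where $\delta_i(x,y)$ is the generator $(x,y)$ when $x\neq y$. Morphisms $L(Y,B)\to(X,A,\delta)$ correspond naturally to pairs of morphisms $Y\to X$, $B\to A$. Hence the objects $L(Y,B)$ form a projective cover $\PP$ of $\E'$.

By Theorem~\ref{ThSep}(b), it remains to show that $L(Y,B)$ is star-separated. Let $g:T\to L(Y,B)$, and let $R$ be a reflexive relation on $T$ with $R^\ast\leqslant\Eq(g)$. Write $R_\E$, $g_\E$ and $R_i$, $g_i$ for the components. Since $R^\ast=R\cap(N'T\times T)$, we have $g_i(a)=0$ whenever $(0,a)\in R_i$. If $(a,b)\in R_i$, then $(0,b-a)\in R_i$; so $g_i$ coequalizes $R_i$. If $(x,y)\in U_iR_\E$, then
$$(0,\delta_i(x,y))=(\delta_i(x,x),\delta_i(x,y))\in R_i.$$
Hence $\delta_i(g_\E x,g_\E y)=0$, which in $L(Y,B)$ forces $g_\E x=g_\E y$. By joint faithfulness, $g_\E$ coequalizes $R_\E$. Thus $R\leqslant\Eq(g)$.
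\end{proof}

\section{The pointed context}

From now on categories are pointed and the null morphisms are the zero morphisms, so that star-regularity is normality. A pointed category with finite limits is \emph{subtractive} if $0\,R\,x$ implies $x\,R\,0$ for every reflexive relation $R$ \cite{ZJan05,ZJan06}. Pointed Mal'tsev categories, and so pointed protomodular categories, are subtractive.

When $\PP$ is itself a normal category, $\Preg$ is normal by \cite[Corollary~4.2]{GJ14}. For the exact completion the situation is quite different.

\begin{theorem}\label{ThAdd}
For a pointed locally finitely presentable category $\PP$, the following conditions are equivalent:
\begin{enumerate}
\item $\Pex$ is normal.
\item $\Preg$ is subtractive.
\item $\PP$ is additive.
\item $\Pex$ is abelian.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas. We write $[f,g]$ for morphisms out of a coproduct $X\sqcup Y$, and describe morphisms out of products by means of generalised elements. Consider two conditions on $\PP$, the first of which says that $\PP$ has \emph{normal projections} \cite{ZJan03}:
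\begin{itemize}
\item[(P1)] If $h:X\times Y\to Z$ satisfies $h(0,y)=0$ for all $y$, then $h(x,y)=h(x,0)$ for all $x,y$.
\item[(P2)] If $S$ is a pseudo-preorder on $X$ and $0\,S\,1_X$, then $1_X\,S\,0$.
\end{itemize}
We shall also use, for each object $X$, the graph
$$\Gamma_X=\big([1,0],[1,1]:X\sqcup X\to X\big).$$
The first coprojection makes it reflexive, and the second shows that $0\,\Gamma_X\,1_X$.

\begin{lemma}\label{LemP}
Let $\PP$ be pointed, with finite limits and binary coproducts. If $\Pex$ is normal or $\Preg$ is subtractive, then $\PP$ satisfies \textup{(P1)} and \textup{(P2)}.
\end{lemma}

\begin{proof}
Suppose that $\Pex$ is normal. By Theorem~\ref{ThMain}, the kernel pair in $\PP$ of the projection $X\times Y\to X$ satisfies $(\ast\pi_0)$, and this gives (P1). For (P2) it suffices, by \eqref{EqLift}, to show that every preorder $R$ in $\Pex$ is symmetric. By exactness, $R$ is the inverse image of a partial order $\preceq$ on the quotient by $R\cap R^{\mathrm{op}}$. The projection
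$$\{(x,y,z)\mid x\preceq y\preceq z\}\longrightarrow\{(x,z)\mid x\preceq z\}$$
has the two sections $(x,z)\mapsto(x,x,z)$ and $(x,z)\mapsto(x,z,z)$. Its kernel is zero by antisymmetry, so by normality it is an isomorphism. The two sections therefore agree. Hence $\preceq$ is equality and $R$ is symmetric.

Suppose that $\Preg$ is subtractive. By \eqref{EqLift}, the implication in (P2) holds for all reflexive graphs in $\PP$. Applied to $\Gamma_W$ with $W=X\times Y$, it gives $t:W\to W\sqcup W$ with $[1,0]t=1$ and $[1,1]t=0$. Let $p=(0,\pi_2):W\to W$. Then $[1,p]t=([\pi_1,0]t,[\pi_2,\pi_2]t)=(\pi_1,0)$. So if $hp=0$, then $h(\pi_1,0)=[h,0]t=h$. This is (P1).
\end{proof}

The next lemma is the main step. The morphisms $t_j$ in it are pointed analogues of the terms of Hagemann and Mitschke \cite{HM73}. The difficulty lies in obtaining the $h_j$, because the morphisms provided by (P2) need not be natural in $X$. We recover enough naturality by applying (P2) to a single large object. The general idea of doing so by infinite combinatorics appears, in a different setting, in \cite{GW11}.

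\begin{lemma}\label{LemChain}
Let $\PP$ be a pointed locally finitely presentable category satisfying \textup{(P2)}, and let $A$ be finitely presentable. There are endomorphisms $f_0=1_A,f_1,\dots,f_n=0$ of $A$, and morphisms $t_j:A\to A\sqcup A$ and $h_j:A\times A\to A$ for $1\leqslant j\leqslant n$, such that
$$[1,0]t_j=f_{j-1},\qquad [1,1]t_j=f_j,\qquad h_j(x,0)=f_{j-1}x,\qquad h_j(x,x)=f_jx.$$
\end{lemma}

\begin{proof}
\emph{Step 1: paths indexed by rationals.} Let $X$ be any object. For a finite set $I=\{q_1<\dots<q_n\}$ of rational numbers, let $T_I$ be the object of paths of length $n$ in $\Gamma_X$, with edges labelled by $I$. This is a finite limit: a morphism $B\to T_I$ consists of vertices $x_0,\dots,x_n:B\to X$ and edges $u_{q_1},\dots,u_{q_n}:B\to X\sqcup X$ with
$$[1,0]u_{q_j}=x_{j-1},\qquad [1,1]u_{q_j}=x_j.$$
For $I\subseteq J$, define $T_I\to T_J$ by inserting at each new label the identity edge of the appropriate vertex. This is a directed diagram; let $T$ be its colimit. The first and last vertices make $T$ a reflexive graph on $X$, with $0\,T\,1_X$. For each rational $q$, taking the edge labelled $q$ on the $T_I$ with $q\in I$ defines a morphism $e_q:T\to X\sqcup X$.

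The graph $T$ is transitive. Indeed, directed colimits commute with finite limits in $\PP$ \cite{AR94}, so $T\times_XT$ is the colimit of the objects $T_I\times_XT_J$. Choose order embeddings $\varphi$ and $\psi$ of the rationals into the negative and the positive rationals, respectively. The concatenations $T_I\times_XT_J\to T_{\varphi I\cup\psi J}$ are natural in $(I,J)$, and induce the required morphism $T\times_XT\to T$.

By (P2) there is $s:X\to T$ with first vertex $1_X$ and last vertex $0$. Put $\tau_q=e_qs:X\to X\sqcup X$. For any $a:A\to X$, the morphism $sa$ factors through some $T_I$ with $I\neq\varnothing$, and then
\begin{equation}\label{EqPath}
(\tau_qa)_{q\in I}\text{ is a path from $a$ to $0$ in }\Gamma_X.
\end{equation}

\emph{Step 2: the choice of $X$.} Let $\kappa$ be an uncountable regular cardinal greater than the cardinality of $\hom(A,A\sqcup A)$. For a finite set $E\subseteq\kappa$ and $\gamma<\kappa$, let $p^E_\gamma:A^E\to A$ be the projection indexed by the least $\alpha\in E$ with $\alpha\geqslant\gamma$, and let $p^E_\gamma=0$ if there is no such $\alpha$. For $E\subseteq E'$, consider the morphism $A^E\to A^{E'}$ with components $p^E_\gamma$, $\gamma\in E'$. Its composite with $p^{E'}_\gamma$ is $p^E_\gamma$ for every $\gamma<\kappa$. Hence these morphisms form a directed diagram. Let $X$ be its colimit, with coprojections $w_E:A^E\to X$. There are morphisms $p_\gamma:X\to A$ with $p_\gamma w_E=p^E_\gamma$. (In a variety, $X$ is an algebra of eventually zero step functions $\kappa\to A$, and $p_\gamma$ is evaluation at $\gamma$.) Put $a_\alpha=w_{\{\alpha\}}:A\to X$, so that $p_\alpha a_\alpha=1_A$.

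Apply Step~1 to $X$. For each $\alpha<\kappa$ choose a set $I_\alpha$ satisfying \eqref{EqPath} for $a=a_\alpha$. Since $X\sqcup X$ is the directed colimit of the objects $A^E\sqcup A^E$, we can also choose a finite set $E_\alpha\ni\alpha$ such that
\begin{equation}\label{EqSupp}
\tau_qa_\alpha\text{ factors through }w_{E_\alpha}\sqcup w_{E_\alpha}\text{ for all }q\in I_\alpha.
\end{equation}

\emph{Step 3: the choice of two ordinals.} Fodor's lemma \cite[Theorem~8.7]{Jec03} says that a function $r$ defined on a stationary subset of $\kappa$, with $r(\alpha)<\alpha$, is constant on a stationary subset. For a non-zero limit ordinal $\alpha<\kappa$, let $r(\alpha)$ be the least ordinal greater than all elements of the finite set $E_\alpha\cap\alpha$; then $r(\alpha)<\alpha$. The datum
$$D(\alpha)=\Big(I_\alpha,\ \big((p_\alpha\sqcup p_\alpha)\tau_qa_\alpha\big)_{q\in I_\alpha}\Big)$$
takes fewer than $\kappa$ values, and a union of fewer than $\kappa$ non-stationary sets is non-stationary. So $r$ and $D$ are both constant on a stationary, hence unbounded, set. Choose $\alpha$ and $\beta$ in this set with $\beta>\max E_\alpha$. As $r(\beta)=r(\alpha)<\alpha$, the set $E_\beta$ does not meet the interval $[\alpha,\beta)$. Therefore
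\begin{equation}\label{EqEval}
p_\beta w_{E_\alpha}=0,\qquad p_\alpha w_{E_\beta}=p_\beta w_{E_\beta}.
\end{equation}

Let $I_\alpha=I_\beta=\{q_1<\dots<q_n\}$, and put
$$t_j=(p_\alpha\sqcup p_\alpha)\tau_{q_j}a_\alpha=(p_\beta\sqcup p_\beta)\tau_{q_j}a_\beta,\qquad h_j=[p_\alpha,p_\beta]\,\tau_{q_j}\,w_{\{\alpha,\beta\}}.$$
By \eqref{EqPath}, the $t_j$ form a path in $\Gamma_A$ from $p_\alpha a_\alpha=1_A$ to $0$. Let $f_0,\dots,f_n$ be its vertices. We have $w_{\{\alpha,\beta\}}(1,0)=a_\alpha$ and $w_{\{\alpha,\beta\}}(1,1)=a_\beta$. So \eqref{EqSupp} and \eqref{EqEval} give
\begin{align*}
h_j(1,0)&=[p_\alpha,p_\beta]\tau_{q_j}a_\alpha=[p_\alpha,0]\tau_{q_j}a_\alpha=[1,0]t_j=f_{j-1},\\
h_j(1,1)&=[p_\alpha,p_\beta]\tau_{q_j}a_\beta=[p_\beta,p_\beta]\tau_{q_j}a_\beta=[1,1]t_j=f_j.\qedhere
\end{align*}
\end{proof}

The last step in the next proof is an argument of Eckmann--Hilton type; compare \cite{BJ09,Hoe23}.

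\begin{lemma}\label{LemGroup}
Let $\PP$ be pointed, with finite products and binary coproducts, and satisfy \textup{(P1)}. An object $A$ admitting morphisms $f_j$, $t_j$, $h_j$ as in Lemma~\ref{LemChain} carries an internal abelian group structure such that, for every $h:X\times Y\to A$,
\begin{equation}\label{EqLin}
h(x,y)=h(x,0)+h(0,y).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: cancellation.} We claim that for every $\sigma:A\times A\to A$ with $\sigma(x,0)=x$ there is $\sigma':A\times A\to A$ with
$$\sigma'(\sigma(x,y),y)=x,\qquad \sigma'(x,0)=x.$$
Put $b=\sigma(0,1):A\to A$ and $g_j=[0,1]t_j$. The morphisms $\sigma([b,0],[0,1])$ and $[b,b]$ from $A\sqcup A$ to $A$ agree on both summands. Composing them with $t_j$ gives
$$\sigma(bf_{j-1},g_j)=bf_j.$$
Define $\sigma_0(z,y)=z$ and $\sigma_j(z,y)=\sigma(\sigma_{j-1}(z,y),g_jy)$. By induction, $\sigma_j(z,0)=z$ and $\sigma_j(by,y)=bf_jy$. Let $\sigma'=\sigma_n$. Then $\sigma'(\sigma(0,y),y)=bf_ny=0$, so (P1) gives $\sigma'(\sigma(x,y),y)=\sigma'(\sigma(x,0),0)=x$.

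\emph{Step 2: addition.} We construct $\rho_0,\dots,\rho_n:A\times A\to A$ with
$$\rho_j(x,0)=x,\qquad\rho_j(f_jx,x)=x.$$
Let $\rho_0(x,y)=x$. Given $\rho_{j-1}$, put $\sigma(x,y)=\rho_{j-1}(h_j(x,y),x)$. Then $\sigma(x,0)=\rho_{j-1}(f_{j-1}x,x)=x$, so Step~1 applies. Put $\rho_j(x,y)=\sigma'(\rho_{j-1}(x,y),y)$. Then $\rho_j(x,0)=x$ and
$$\rho_j(f_jx,x)=\sigma'(\rho_{j-1}(f_jx,x),x)=\sigma'(\sigma(x,x),x)=x.$$
Since $f_n=0$, the operation $x+y=\rho_n(x,y)$ satisfies $x+0=x=0+x$.

\emph{Step 3: the group laws.} Step~1, applied to $+$, gives an operation $-$ with $(x+y)-y=x$ and $x-0=x$. In particular $y-y=0$. The morphism $(x,y)\mapsto(x-y,y)$ has the right inverse $(x,y)\mapsto(x+y,y)$, and it has a left inverse by Step~1 applied to $-$. So it is invertible, and $(x-y)+y=x$.

For $h:X\times Y\to A$, the morphism $h(x,y)-h(0,y)$ vanishes when $x=0$. By (P1) it equals $h(x,0)-0=h(x,0)$, which gives \eqref{EqLin}. Taking $h(x,y)=y+x$ in \eqref{EqLin} gives commutativity, and taking $h((x,y),z)=x+(y+z)$ gives associativity. Finally, $(0-y)+y=0$.
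\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThAdd}]
Assume (a) or (b). By the three lemmas, each finitely presentable object carries an abelian group structure satisfying \eqref{EqLin}. Any morphism $g$ between such objects is a homomorphism, by \eqref{EqLin} applied to $h(x,y)=g(x+y)$. So the subcategory of finitely presentable objects is preadditive and, having finite coproducts, additive. Now $\PP$ is its free completion under filtered colimits \cite{AR94}, and this completion preserves additivity. Thus (c) holds.

The implication (c)$\Rightarrow$(d) is a case of the theorem that the exact completion of an additive category with weak kernels is abelian \cite{Fre66,RV01}. Clearly (d) implies (a) and (b).
\end{proof}

Thus every non-additive normal variety, such as that of groups, of non-unital rings or of Lie algebras, has a normal regular completion and a non-normal exact completion. Moreover, the regular completion of a non-additive pointed variety is never protomodular or even subtractive. The failure of protomodularity was noted for groups in \cite{GJ14}.

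\begin{remark}
Local finite presentability cannot be replaced by completeness and cocompleteness. The dual of the category of pointed sets is semi-abelian \cite{BB04} and not additive, and it is its own exact completion, since all its regular epimorphisms split. We do not know whether Theorem~\ref{ThAdd} holds for all pointed locally presentable categories.
\end{remark}

The following examples locate $\PP_\ast$ between $\Preg$ and $\Pex$.

\begin{example}
Let $\PP$ consist of the free algebras of a pointed variety, so that $\Pex$ is the variety. Let $K$ be the set of binary terms $t$ for which $t(x,x)=0$ is an identity. Then $\PP_\ast$ consists of the algebras $Z$ in which
$$\big(t(a,b)=0\text{ for all }t\in K\big)\quad\Rightarrow\quad a=b.$$
For necessity, apply star-separatedness to the kernel pair of the codiagonal $F(x,y)\to F(x)$ of free algebras, whose $0$-class is $K$, and to the homomorphism $F(x,y)\to Z$ given by $a$ and $b$. For sufficiency, note that if $R$ is a reflexive relation and $u\,R\,v$, then $0\,R\,t(u,v)$ for all $t\in K$.

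Consider in particular the variety of \cite[Example~4.3]{GJ14}, given by a constant $0$ and a binary operation with $d(x,x)=0$. Here both inclusions $\Preg\subseteq\PP_\ast\subseteq\Pex$ are strict. A two-element algebra with $d=0$ is not in $\PP_\ast$. The algebra $\mathbb{Z}/2\mathbb{Z}$ with $d(x,y)=x-y$ is in $\PP_\ast$ but not in $\Preg$, because $d(w,0)=w$ implies $w=0$ in the free algebras, as their description in \cite{GJ14} shows.
\end{example}

\begin{example}
Let $\PP=\mathbf{Grp}$ be the category of all groups. Then $\PP_\ast=\Preg$, so the regular completion is the \emph{only} normal category with projective cover $\mathbf{Grp}$.

To see this, let $S$ be a star-closed pseudo-equivalence relation on a group $Y$. Its set-theoretic image in $Y\times Y$ is a congruence; let $q:Y\to Y'$ be the quotient in $\mathbf{Grp}$. Suppose that $u,v:X\to Y$ satisfy $qu=qv$. The kernel $k:K\to X\sqcup X$ of the codiagonal meets the conjugates of both factors trivially, so $K$ is free by the Kurosh subgroup theorem. Since $q[u,v]k=0$, freeness gives $0\,S\,([u,v]k)$. Star-closedness, applied to the kernel pair of the codiagonal and to $f=[u,v]$, now gives $u\,S\,v$. Hence $u\,S\,v$ is equivalent to $qu=qv$. So $|S|=\Eq(q)$ in $\Pex$, and $Y/S$ is a subobject of $Y'\in\PP$.
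\end{example}

For finitary varieties, normality is witnessed by finitely many terms \cite{Fic68} and implies $m$-permutability for some $m$ \cite{Hag73}. One might expect the condition of Corollary~\ref{CorExact}(a) to have a similar consequence. It does not.

\begin{example}
Consider the infinitary variety with a constant $0$, a binary operation $d$, ternary operations $p_0,p_1,\dots$ and an $\omega$-ary operation $L$, subject to
$$d(x,x)=0,\qquad p_0(x,y,0)=x,\qquad p_n(x,y,d(x,y))=p_{n+1}(x,y,0),$$
$$L(x,x,\dots)=x,\qquad L\big(p_0(x,y,0),p_1(x,y,0),\dots\big)=y.$$
It is pointed, and it is the exact completion of its category of free algebras. If $d(x,y)=0$, then $p_n(x,y,0)=x$ for all $n$, whence $y=x$. So congruences are determined by their $0$-classes, and the variety is normal.

For $m\geqslant2$, equip $\{0,\dots,m\}$ with $d(x,x)=0$, $d(x,y)=1$ for $x\neq y$, and
$$p_n(x,y,u)=\max\big(\min(x,2m-n-u),\ \min(y,n+u)\big),\qquad L(z_0,z_1,\dots)=z_{2m}.$$
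The identities hold, since $p_n(x,x,u)=x$, $p_n(x,y,1)=p_{n+1}(x,y,0)$, $p_0(x,y,0)=x$ and $p_{2m}(x,y,0)=y$. All operations preserve the reflexive relation $R=\{(x,y)\mid |x-y|\leqslant1\}$, and $R^{m-1}$ is not transitive. In an $m$-permutable regular category it would be \cite{CKP93}. So this normal exact completion is not $m$-permutable for any $m$.
\end{example}

We return finally to the question raised at the end of \cite{GJ14}, of which other exactness properties distinguish the regular from the exact completion.

\begin{corollary}\label{CorProp}
Let $\Phi$ be a property of pointed regular categories which is reflected by fully faithful regular functors. Suppose that $\Phi$ holds in all normal categories and fails in some small pointed regular category. Then there is a pointed category $\PP$ with weak finite limits such that $\Phi$ holds in $\Preg$ and fails in $\Pex$.
\end{corollary}

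\begin{proof}
Let $\Phi$ fail in a small pointed regular category $\C$. By Barr's theorem \cite{Bar71}, there is a fully faithful regular functor from $\C$ to the category of presheaves on a small category. As $\C$ has a zero object, it lifts to a fully faithful regular functor into the category $\E$ of pointed presheaves, which is a many-sorted variety. Take $\PP$ and $\E'\simeq\Pex$ as in Theorem~\ref{ThGlue}. The composite $\C\to\E\to\E'$ is fully faithful and regular, so $\Phi$ fails in $\Pex$. On the other hand $\Preg$ is normal, by Theorem~\ref{ThMain}.
\end{proof}

This applies, for instance, to having normal projections, and to the property that all internal partial orders are discrete. Both hold in normal categories, by the arguments in Lemma~\ref{LemP}, and both fail for finite pointed sets. The behaviour of normality observed in \cite{GJ14} is thus shared by all its non-trivial weakenings that are reflected by fully faithful regular functors.

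\end{document}
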